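# A short self-contained proof of Putinar's characterization of the exponential kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Putinar characterized the exponential kernels of densities $0\le g\le 1$ on the unit disc by two kernel inequalities. His proof uses the Pincus–Carey theory of principal functions in both directions. We give a short proof that uses none of that theory. Necessity is Lagrange interpolation, and sufficiency comes from differentiating one regularized resolvent. We also show that a single, weaker inequality suffices. Short proofs of the analytic continuation theorems of the same paper are included.

## 1. Statement and background

Let $\mathbb D$ be the open unit disc and $X=\widehat{\mathbb C}\setminus\overline{\mathbb D}$. For a bounded measurable function $g$ of compact support put
$$E_g(z,w)=\exp\Big(-\frac1\pi\int\frac{g(\zeta)\,dA(\zeta)}{(\zeta-z)(\bar\zeta-\bar w)}\Big).$$
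This is defined and continuous wherever $z\ne w$, and also when $z,w\notin\operatorname{supp}g$. We write $E_\Omega$ when $g=\chi_\Omega$.

A function is *sesquiholomorphic* if it is holomorphic in its odd-numbered arguments and antiholomorphic in the others. Inner products are linear in the first slot, and $(\xi\otimes\xi)x=\langle x,\xi\rangle\xi$.

Let $E:X^2\to\mathbb C\setminus\{0\}$ be sesquiholomorphic, with $E(\infty,w)=E(z,\infty)=1$. Define
$$F(a,b;c,d)=\frac{1}{(c-a)(\bar d-\bar b)}\left(E(c,b)-\frac{E(a,b)E(c,d)}{E(a,d)}\right).\tag{1}$$
The bracket vanishes when $c=a$ and when $b=d$. Hence $F$ is sesquiholomorphic on $X^4$ and vanishes when any argument is $\infty$. With $G=a\bar dF$, put
$$\Delta F=G-G|_{a=\infty}-G|_{d=\infty}+G|_{a=d=\infty}.$$
For a kernel $M$ on $X^4$, write $M\succeq0$ if all finite sums $\sum_{k,l}M(s_k,t_k;t_l,s_l)\lambda_k\bar\lambda_l$ are nonnegative.

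**Theorem 1.** *The following are equivalent.*

- **(i)** *$E=E_g$ for a measurable $g:\mathbb D\to[0,1]$.*
- **(ii)** *$F\succeq0$.*
- **(iii)** *$F\succeq\Delta F\succeq0$.*
- **(iv)** *There are a Hilbert space contraction $T$ and a vector $\xi$ with $T^*T-TT^*=\xi\otimes\xi$ and*
$$E(z,w)=1-\langle (T-z)^{-1}(T^*-\bar w)^{-1}\xi,\xi\rangle\qquad(|z|,|w|>1).$$

### Previous results

The equivalence (i)⇔(iii) is Putinar's theorem [P, Theorem 5.1]. He proves (iii)⇔(iv) by a Kolmogorov factorization and a long resolvent computation. He then quotes (i)⇔(iv), which contains all the analysis. That equivalence comprises the existence of the principal function, the exponential formula, and the existence of an operator with a prescribed principal function. These results are due to Pincus [Pi] and Carey–Pincus [CP]; see [MP].

The recent treatment by Gustafsson and Putinar [GP4, Theorem 3.1] relies on the same proof. Each of its criteria has a second inequality, which makes $T$ bounded.

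Some ingredients have been simplified before.

- Gustafsson and Putinar [GP2] proved by elementary means that $1-E_\Omega$ and the interior kernel $K$ of §2 are positive semidefinite. They also constructed $T^*$ as a multiplication operator [GP3]. Reaching the four-variable kernel along that route still takes the operator model and the resolvent computation.
- Chattopadhyay and Sinha [CS] obtain the principal function from Krein's spectral shift theorem.
- Clancey [C1, C2] related the principal function to the local resolvent of $T^*$, and studied the equation $(\bar z-\bar w)\bar\partial_zE_g=gE_g$.

### What is new

1. **Necessity (§2).** For a finite union of disjoint discs, $F$ is the Lagrange interpolant of $K$. This gives (i)⇒(ii) without any operator.
2. **Sufficiency (§4).** A single identity, (11), yields the density $g$ and the exponential formula together. It replaces the Pincus–Carey theory, and uses no trace formula, determinant, spectral shift function or singular integral model.
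3. **A stronger statement (§3).** Condition (ii) alone suffices.

The positivity of $K$ and the use of disjoint discs come from [GP2]. The construction of $T$ in §3 is Putinar's. We reprove all of these, so only textbook analysis is assumed.

Since (iii)⇒(ii) is trivial, it is enough to prove (i)⇒(ii), then (ii)⇒(iii) and (iv), and finally (iv)⇒(i).

## 2. Proof of (i)⇒(ii)

### One disc

Let $u\neq v$ and $|u|\le|v|$. By geometric series, the mean of $(\zeta-u)^{-1}(\bar\zeta-\bar v)^{-1}$ over the circle $|\zeta|^2=t$ is
$$\frac1{u\bar v-t}\ \ (t<|u|^2),\qquad 0\ \ (|u|^2<t<|v|^2),\qquad \frac1{t-u\bar v}\ \ (t>|v|^2).$$
Integrating over $0<t<1$ gives the known formulas
$$E_{\mathbb D}(u,v)=\begin{cases}1-1/(u\bar v),&u,v\notin\mathbb D,\\ 1-\bar u/\bar v,&u\in\mathbb D,\ v\notin\mathbb D,\\ |u-v|^2/(1-u\bar v),&u,v\in\mathbb D.\end{cases}\tag{2}$$
The case $|u|>|v|$ follows from $E_g(v,u)=\overline{E_g(u,v)}$.

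For an open disc $D$ with centre $\gamma$ and radius $r$, let $v^*=\gamma+r^2/(\bar v-\bar\gamma)$ be the reflection in $\partial D$, and put
$$R_D(u,v)=1-\frac{r^2}{(u-\gamma)(\bar v-\bar\gamma)}=\frac{u-v^*}{u-\gamma}.$$
After translation and scaling, (2) says that for distinct $u,v\ne\gamma$,
$$R_D(u,v)=E_D(u,v)\left(\frac{\overline{u^*}-\bar v}{\bar u-\bar v}\right)^{\chi_D(u)}\left(\frac{u-v^*}{u-v}\right)^{\chi_D(v)}.\tag{3}$$

### Finitely many discs

Let $\Omega\subset\mathbb D$ be a union of disjoint open discs $D_1,\dots,D_n$ with centres $\gamma_i$. On $X^2$, the kernel $E_\Omega$ equals the rational function $R=\prod_iR_{D_i}$. For $u,v\in\Omega$ put
$$K(u,v)=\frac1{1-u\bar v}\exp\Big(\frac1\pi\int_{\mathbb D\setminus\Omega}\frac{dA(\zeta)}{(\zeta-u)(\bar\zeta-\bar v)}\Big).$$
Both $(1-u\bar v)^{-1}$ and the integral are Gram kernels. So $K$ is positive semidefinite, by Schur's product theorem.

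By (2), $E_\Omega(u,v)=|u-v|^2K(u,v)$ for distinct $u,v\in\Omega$. Multiplying (3) over all the discs therefore gives
$$R(u,v)=(u-v^*)(\overline{u^*}-\bar v)\,K(u,v)\qquad(u,v\in\Omega\setminus\{\gamma_1,\dots,\gamma_n\}).\tag{4}$$
Here each point is reflected in the boundary of its own disc. The case $u=v$ follows by continuity.

Fix finite $a,d\in X$, and let $a_i,d_i\in D_i$ be their reflections in $\partial D_i$. With $E=R$, formula (1) is rational in $c$ and $\bar b$. Since $R(d_i,d)=0$, equation (4) gives
$$F(a,a_j;d_i,d)=\frac{R(d_i,a_j)}{(d_i-a)(\bar d-\bar a_j)}=K(d_i,a_j).$$

Let $p(c)=\prod_i(c-\gamma_i)$. The bracket in (1), multiplied by $p(c)\overline{p(b)}$, is a polynomial of degree at most $n$ in each of $c$ and $\bar b$. It vanishes at $c=a$ and at $b=d$. Thus $p(c)\overline{p(b)}F$ is a polynomial of degree at most $n-1$ in each of $c$ and $\bar b$.

The $n$ nodes $d_i$ are distinct, and so are the $a_j$. Lagrange interpolation in both variables yields
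$$F(a,b;c,d)=\sum_{i,j=1}^nL_i(d,c)\,K(d_i,a_j)\,\overline{L_j(a,b)},\tag{5}$$
where
$$L_i(d,c)=\frac{p(d_i)}{p(c)}\prod_{k\ne i}\frac{c-d_k}{d_i-d_k}.$$
Since $K$ is positive semidefinite, (5) shows that $F\succeq0$.

### General $g$

Take a square grid of mesh $1/N$. In each square contained in $\mathbb D$, use Vitali's covering theorem to choose finitely many disjoint discs filling at least the fraction $1-1/N$ of its area. Shrink these discs so that their areas are multiplied by the mean of $g$ on the square. Let $\Omega_N$ be the union of all the resulting discs.

Then $\int_{\Omega_N}f\,dA\to\int fg\,dA$ for every $f\in C(\overline{\mathbb D})$. Hence $E_{\Omega_N}\to E_g$ locally uniformly on $X^2$. The associated kernels (1) converge too, and positivity passes to the limit. ∎

## 3. Proof of (ii)⇒(iii) and (iv)

Since $F\succeq0$, we can write
$$F(a,b;c,d)=\langle\rho(a,b),\rho(d,c)\rangle,$$
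where the vectors $\rho(a,b)$ span a dense subspace of a Hilbert space $H$. The map $\rho$ is locally bounded, and its inner products with these vectors are sesquiholomorphic. So $\rho$ is sesquiholomorphic. It vanishes when $a$ or $b$ is $\infty$, and therefore
$$\rho(a,b)=\sum_{m,n\ge0}e_{mn}\,a^{-m-1}\bar b^{-n-1}\qquad(|a|,|b|>1).$$
The linear span $\mathcal D$ of the $e_{mn}$ is dense in $H$. Put
$$\kappa(b)=-(a\rho)|_{a=\infty},\qquad \ell(a)=-(\bar b\rho)|_{b=\infty},\qquad \xi=e_{00}.$$
Letting variables tend to $\infty$ in (1), we get
$$\langle\ell(a),\rho(d,c)\rangle=\frac{1-E(c,d)/E(a,d)}{c-a},\qquad \langle\rho(a,b),\kappa(c)\rangle=\frac{E(a,b)-E(c,b)}{c-a},$$
and
$$\langle\rho(a,b),\xi\rangle=1-E(a,b).\tag{6}$$
Multiply the first identity by $E(a,b)$ and subtract the second. The result is $(\bar d-\bar b)F$, that is,
$$\big\langle \bar b\rho(a,b)+E(a,b)\ell(a),\ \rho(d,c)\big\rangle=\big\langle\rho(a,b),\ d\,\rho(d,c)+\kappa(c)\big\rangle.\tag{7}$$

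**The operator.** Define $Te_{mn}$ and $T'e_{mn}$ by comparing coefficients in
$$T\rho=a\rho+\kappa(b),\qquad T'\rho=\bar b\rho+E(a,b)\ell(a).\tag{8}$$
This is possible because both right sides vanish when $a$ or $b$ is $\infty$. Their coefficients lie in $\mathcal D$, and $Te_{mn}=e_{m+1,n}$.

By (7), $\langle T'e_{mn},e_{pq}\rangle=\langle e_{mn},Te_{pq}\rangle$. So if a linear combination of the $e_{mn}$ vanishes, its proposed images are orthogonal to $\mathcal D$ and vanish too. Thus $T$ and $T'$ are well-defined, mutually adjoint linear maps of $\mathcal D$.

Compare the coefficients of $\bar b^{-1}$ in the first equation of (8), and those of $a^{-1}$ in the second:
$$(T-a)\ell(a)=\xi,\qquad (T'-\bar b)\kappa(b)=\xi.\tag{9}$$
Consequently, as formal series,
$$(T'T-TT')\rho=(T'-\bar b)\kappa-E\,(T-a)\ell=(1-E)\xi=\langle\rho,\xi\rangle\xi.$$
So $T'T-TT'=\xi\otimes\xi$ on $\mathcal D$. In particular $\|T'x\|\le\|Tx\|$ for $x\in\mathcal D$.

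**Boundedness.** We use the classical argument that a hyponormal operator has norm equal to its spectral radius [S]; compare [SS] for unbounded operators. For $x\in\mathcal D$,
$$\|Tx\|^2=\langle T'Tx,x\rangle\le\|T^2x\|\,\|x\|.$$
If $\|x\|=1$ and $Tx\ne0$, it follows that the ratios $\|T^{k+1}x\|/\|T^kx\|$ are nondecreasing. Hence $\|Tx\|\le\|T^kx\|^{1/k}$ for all $k\geq1$.

Cauchy's estimates give $\limsup_m\|e_{mn}\|^{1/m}\le1$ for each $n$. Since $x$ is a finite combination of the $e_{mn}$, we get $\limsup_k\|T^kx\|^{1/k}\le1$. Therefore $T$ extends to a contraction of $H$, and $T^*$ extends $T'$.

The identities (8) and (9) now hold as convergent series. They give $\rho(a,b)=(T-a)^{-1}(T^*-\bar b)^{-1}\xi$, so (6) proves (iv). The first equation of (8) gives $\Delta F=\langle T\rho(a,b),T\rho(d,c)\rangle$, so $\|T\|\le1$ proves (iii). ∎

## 4. Proof of (iv)⇒(i)

**The density.** For $z\in\mathbb C$ and $\varepsilon>0$ put
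$$Z=T-z,\qquad P=(Z^*Z+\varepsilon)^{-1},\qquad Q=(ZZ^*+\varepsilon)^{-1}.$$
Since $Z^*Z-ZZ^*=\xi\otimes\xi$, we have $0\le P\le Q\le1/\varepsilon$. Also
$$Q-P=Q(\xi\otimes\xi)P,\qquad ZP=QZ,\qquad ZPZ^*=1-\varepsilon Q.\tag{10}$$
Thus $\varepsilon(Q-P)$ is a positive contraction of rank at most one. Its trace
$$g_\varepsilon(z)=\varepsilon\langle PQ\xi,\xi\rangle$$
therefore lies in $[0,1]$. (Up to sign, this is the familiar resolvent regularization of the index of $Z$; see [GS].) For $|z|>1$ we also have $g_\varepsilon(z)\le\varepsilon\|Q\|\le\varepsilon(|z|-1)^{-2}$.

Choose a sequence $\varepsilon\to0$ along which $g_\varepsilon$ converges weak-$*$ in $L^\infty(\mathbb C)$. The limit $g$ satisfies $0\le g\le1$ and vanishes almost everywhere outside $\mathbb D$.

**The key identity.** Fix $w$ with $1<|w|<\infty$, and put
$$\eta=(T^*-\bar w)^{-1}\xi,\qquad \varphi_\varepsilon(z)=1-\langle PZ^*\eta,\xi\rangle.$$
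Write $\bar\partial=\partial/\partial\bar z$. From $\bar\partial Z=0$ and $\bar\partial Z^*=-1$ we get $\bar\partial P=PZP$. Hence
$$\bar\partial(PZ^*)=PZPZ^*-P=-\varepsilon PQ,\qquad\text{so}\qquad \bar\partial\varphi_\varepsilon=\varepsilon\langle PQ\eta,\xi\rangle.$$
Apply $Q$ to the identity $(\bar z-\bar w)\eta=\xi-Z^*\eta$. By the first formula in (10),
$$(\bar z-\bar w)Q\eta=\varphi_\varepsilon\,Q\xi-PZ^*\eta.$$
Combining the last two displays gives
$$(\bar z-\bar w)\,\bar\partial\varphi_\varepsilon=g_\varepsilon\varphi_\varepsilon-\varepsilon\langle P^2Z^*\eta,\xi\rangle.\tag{11}$$

**The limit.** Fix $z$. Since $|\langle x,\xi\rangle|\le\|Zx\|$ for all $x$, the Riesz representation theorem gives a vector $y$ with $\xi=Z^*y$ and $\|y\|\le1$. By (10),
$$1-\varphi_\varepsilon(z)=\langle(1-\varepsilon Q)\eta,y\rangle,\qquad \varepsilon\langle P^2Z^*\eta,\xi\rangle=\langle\varepsilon Q(1-\varepsilon Q)\eta,y\rangle.$$
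Both quantities are bounded by $\|\eta\|$, uniformly in $z$ and $\varepsilon$. By the spectral theorem, $\varepsilon Q$ converges strongly to the orthogonal projection onto $\ker Z^*$.

So $\varphi_\varepsilon$ converges pointwise and boundedly to a function $\varphi$, and the last term of (11) tends to $0$ pointwise and boundedly. Both convergences then hold in $L^1_{\rm loc}$, which also gives $g_\varepsilon\varphi_\varepsilon\to g\varphi$ as distributions. Hence
$$(\bar z-\bar w)\,\bar\partial\varphi=g\varphi.$$

For $|z|>1$ we have $PZ^*\to Z^{-1}$, so $\varphi(z)=E(z,w)$ there. In particular $\varphi$ is holomorphic near $w$. Thus $\bar\partial\varphi=h\varphi$ on all of $\mathbb C$, where $h=g/(\bar z-\bar w)$ is bounded and compactly supported.

**Conclusion.** The Cauchy transform
$$\psi(z)=-\frac1\pi\int\frac{h(\zeta)\,dA(\zeta)}{\zeta-z}$$
is continuous, vanishes at $\infty$, and satisfies $\bar\partial\psi=h$. Therefore $\bar\partial(\varphi e^{-\psi})=0$. The product and chain rules used here follow by mollification, because $\varphi,\psi,\bar\partial\varphi,\bar\partial\psi$ are all bounded.

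By Weyl's lemma, $\varphi e^{-\psi}$ agrees almost everywhere with an entire function. That function tends to $1$ at $\infty$, so it equals $1$. For $|z|>1$ we obtain
$$E(z,w)=\varphi(z)=e^{\psi(z)}=E_g(z,w).$$
The function $g$ was chosen independently of $w$, so Theorem 1 is proved. ∎

**Corollary.** *A bounded, real, compactly supported measurable function $f$ satisfies $0\le f\le1$ a.e. if and only if the kernel (1) of $E_f$ is positive semidefinite near infinity.*

*Proof.* Rescale and apply Theorem 1. If $E_f=E_g$, then $f$ and $g$ have the same moments, so $f=g$ a.e. ∎

In particular, the second positivity condition can be dropped from the non-overlapping criterion of [GP4].

## 5. The continuation theorems

The other results announced in [P], apart from a survey of Krein's convexity theory, concern analytic continuation. For completeness we prove Theorems 3.3, 3.7 and 4.1 of [P] without conformal maps or operators. This section is not needed for Theorem 1. Gustafsson and Putinar [GP1] obtained more general continuation results, and we claim no novelty for the formula used in part (b).

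As in [P], let $\Omega$ be a bounded domain with $\Omega=\operatorname{int}\overline\Omega$. Call $\lambda\in\partial\Omega$ *regular* if $\partial\Omega$ is a smooth real analytic arc near $\lambda$. The Schwarz function $S$ is then holomorphic near $\lambda$, equals $\bar z$ on the arc, and has $|S'(\lambda)|=1$. The reflection $w^*=\overline{S(w)}$ is an involution that locally interchanges $\Omega$ and its exterior.

**Theorem 2.**

**(a)** *Each regular point $\lambda$ has a neighbourhood $U$ such that $E_\Omega(z,w)=(z-w^*)f(z,w)$ for $z,w\in U\setminus\overline\Omega$, where $f$ is sesquiholomorphic and zero-free on $U^2$.*

**(b)** *Let $W$ be an open set that meets $\partial\Omega$ only in regular points. Suppose $s$ is continuous on $W$, holomorphic on $W\cap\Omega$, and equal to $\bar z$ on $W\setminus\Omega$. Then $E_\Omega$ extends sesquiholomorphically from $(W\setminus\overline\Omega)^2$ to $W^2$.*

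Part (a) is [P, Theorem 3.3]. In (b), take $s$ to be the continued Schwarz function inside $\Omega$. In the notation of [P], the choices $W=C\cup A\cup U$ and $W=\Omega'$ give its Theorems 3.7 and 4.1.

*Proof of (a).* On a small closed disc $B$ centred at $\lambda$, define $\sigma(\zeta)=\bar\zeta$ in $\overline\Omega$ and $\sigma(\zeta)=S(\zeta)$ outside $\overline\Omega$. Then $\sigma$ is Lipschitz, $\bar\partial\sigma=\chi_\Omega$, and $\bar\sigma$ takes values in $\overline\Omega$.

For $w\notin\overline\Omega$, the function $\sigma-\bar w$ has no zero on $B$. It therefore has a Lipschitz logarithm, whose $\bar\partial$-derivative is $\chi_\Omega/(\bar\zeta-\bar w)$. Apply the Cauchy–Pompeiu formula to this logarithm and exponentiate. For $z\in\operatorname{int}B\setminus\overline\Omega$ we get
$$E_\Omega(z,w)=(S(z)-\bar w)\,E_{\Omega\setminus B}(z,w)\,\exp\Big(-\frac1{2\pi i}\oint_{\partial B}\frac{\log(\sigma(\zeta)-\bar w)}{\zeta-z}\,d\zeta\Big).$$
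The right side does not depend on the branch of the logarithm.

On $\partial B$ we have $\sigma\ne\bar\lambda$. So a branch on $\partial B$, chosen for one exterior point $w$ close to $\lambda$, continues antiholomorphically to all $w$ in a disc about $\lambda$. The last two factors are thus sesquiholomorphic and zero-free near $(\lambda,\lambda)$. Finally, $S(z)-\bar w=S(z)-S(w^*)$ is $z-w^*$ times another such factor, because $S'(\lambda)\ne0$. ∎

*Proof of (b).* For distinct $z,w\in W$ put
$$\widehat E(z,w)=E_\Omega(z,w)\,\frac{s(z)-\bar w}{\bar z-\bar w}\,\frac{z-\overline{s(w)}}{z-w}.$$
This function is continuous and Hermitian, and it equals $E_\Omega$ when both points are exterior.

It is holomorphic in $z$ outside $\overline\Omega$. It is also holomorphic in $z$ inside $\Omega$, because there $\bar\partial_z\log E_\Omega=1/(\bar z-\bar w)$. By Morera's theorem it is holomorphic across the regular arcs. By symmetry, $\widehat E$ is sesquiholomorphic off the diagonal.

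It remains to extend $\widehat E$ near each diagonal point $(\lambda,\lambda)$.

- If $\lambda\notin\overline\Omega$, the extension is $E_\Omega$.
- If $\lambda\in\Omega$, take a disc $B\subset\Omega$ about $\lambda$. By (2), $E_\Omega/|z-w|^2=E_{\Omega\setminus B}\,E_B/|z-w|^2$ extends sesquiholomorphically to $B^2$.
- If $\lambda\in\partial\Omega$, use the extension from (a), with $U\subset W$ a disc. It agrees with $\widehat E$ at pairs of distinct exterior points. By the identity theorem they agree on all of $U^2$ minus the diagonal, which is connected. ∎

## References

[C1] K. F. Clancey, *A kernel for operators with one-dimensional self-commutator*, Integral Equations Operator Theory 7 (1984), 441–458.

[C2] K. F. Clancey, *An exponential kernel associated with operators that have one-dimensional self-commutators*, arXiv:1808.09487.

[CP] R. W. Carey and J. D. Pincus, *An exponential formula for determining functions*, Indiana Univ. Math. J. 23 (1974), 1031–1042.

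[CS] A. Chattopadhyay and K. B. Sinha, *Helton–Howe–Carey–Pincus trace formula and Krein's theorem*, arXiv:1511.07967.

[GP1] B. Gustafsson and M. Putinar, *An exponential transform and regularity of free boundaries in two dimensions*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 26 (1998), 507–543.

[GP2] B. Gustafsson and M. Putinar, *Linear analysis of quadrature domains. IV*, in Quadrature Domains and Their Applications, Birkhäuser, 2005.

[GP3] B. Gustafsson and M. Putinar, *Hyponormal Quantization of Planar Domains*, Lecture Notes in Math. 2199, Springer, 2017.

[GP4] B. Gustafsson and M. Putinar, *Quadrature domains packing*, arXiv:2411.14124.

[GS] F. Gesztesy and B. Simon, *Topological invariance of the Witten index*, J. Funct. Anal. 79 (1988), 91–102.

[MP] M. Martin and M. Putinar, *Lectures on Hyponormal Operators*, Birkhäuser, 1989.

[P] M. Putinar, *Extremal solutions of the two-dimensional L-problem of moments, II*, arXiv:math/9512222; J. Approx. Theory 92 (1998), 38–58. Theorem numbers refer to the arXiv version.

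[Pi] J. D. Pincus, *Commutators and systems of singular integral equations. I*, Acta Math. 121 (1968), 219–249.

[S] J. G. Stampfli, *Hyponormal operators*, Pacific J. Math. 12 (1962), 1453–1458.

[SS] J. Stochel and F. H. Szafraniec, *$C^\infty$-vectors and boundedness*, Ann. Polon. Math. 66 (1997), 223–238.
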